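\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Quaternary Hermitian LCD codes of dimension $3$:\\
a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Araya, Harada and Saito determined the largest minimum weight of a
quaternary Hermitian linear complementary dual code of dimension $3$
for every length.
Their proof depends on computer classifications of codes of lengths up
to $64$.
We give a short, self-contained proof that needs no computer.
The upper bound follows for all lengths at once by comparing the weight
sums of two subcodes modulo $4$.
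Codes attaining the bound are obtained from seven explicit multisets in
the projective plane of order $4$.
\end{abstract}

\section{Introduction}

A linear code that has no nonzero codeword in common with its dual is
called linear complementary dual (LCD).
The notion is due to Massey~\cite{Massey}.
Quaternary codes that are LCD for the Hermitian inner product are of
particular interest, because they yield entanglement-assisted quantum
codes with maximal entanglement (see~\cite{LLGF}).

Let $d_4(n,k)$ be the largest minimum weight of a quaternary Hermitian
LCD $[n,k]$ code.
Lu, Li, Guo and Fu~\cite{LLGF} gave lower bounds on $d_4(n,3)$, and
Araya, Harada and Saito~\cite[Theorem~5.1]{AHS} completed the
determination of this number.
The proof in~\cite{AHS} reduces the problem to finitely many lengths.
It then uses computer classifications of optimal $[n,3]$ codes for $22$
lengths, partly based on~\cite{BGV}.
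The codes attaining the bound come from the tables of~\cite{LLGF},
together with a $[26,3,19]$ code found in the classification.
Araya and Harada~\cite{AH} later classified the optimal Hermitian LCD
codes of dimension $3$, also by computer.
We know of no earlier proof of the theorem by hand.

Here we replace the reduction, the classifications and the use of the
Griesmer bound by one inequality: every quaternary Hermitian LCD
$[n,3,d]$ code satisfies
\[
16n-21d \ge 15 \text{ if $d$ is odd,} \qquad
16n-21d \ge 18 \text{ if $d$ is even.}
\]
We also construct all the required codes directly, so that no table of
known codes is used.

The ingredients have the following sources.
The relation between even weights and the Hermitian inner product is
found in~\cite{MOSW}, and Lemma~\ref{lem:curve} is the classical
description of the Hermitian curve of order $2$~\cite{BC}.
Studying the residues of the weights along the lines of a projective
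space is a standard method in the theory of extendability of codes
(see~\cite{TM} and~\cite{KLPR}).
Kang and Xiong~\cite{KX} used the numbers of codewords in residue
classes of weights to improve linear programming bounds for binary and
ternary LCD codes.
The criterion for puncturing behind Lemma~\ref{lem:punct} is due to
Ishizuka~\cite[Section~4]{I}.
Removing subspaces from simplex codes goes back to Solomon and
Stiffler~\cite{SS}, and simplex codes were appended to LCD codes
in~\cite{LLGF}.
What we add is the argument for Theorem~\ref{thm:bound} and the short
construction in Section~\ref{Sec:C}.
The parameters of the constructed codes are not new.

The sections are arranged in the following way.
Section~\ref{Sec:P} fixes notation and proves two standard facts.
In Section~\ref{Sec:N}, we prove the above inequality
(Theorem~\ref{thm:bound}).
In Section~\ref{Sec:C}, we construct codes of lengths $6$ to $26$
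(Proposition~\ref{prop:exist}).
In Section~\ref{Sec:D}, the two results are combined to give $d_4(n,3)$
(Theorem~\ref{thm:main}).

\section{Preliminaries}\label{Sec:P}

This section collects the elementary linear algebra that we need.

\subsection{Definitions and notations}

Let $\FF_4=\{0,1,\omega,\omega^2\}$ and put $\overline{c}=c^2$ for
$c\in\FF_4$.
Vectors and matrices are conjugated entrywise.
An $[n,k,d]$ \emph{code} is a $k$-dimensional subspace of $\FF_4^n$ in
which the smallest Hamming weight $\wt(x)$ of a nonzero vector $x$ is
$d$.
The Hermitian inner product is
$\langle x,y\rangle=\sum_i x_i\overline{y_i}$.
Since $c\overline{c}=1$ for all $c\ne0$, we have
\begin{equation}\label{eq:parity}
\langle x,x\rangle=\wt(x) \bmod 2 .
\end{equation}

A \emph{point} of a vector space over $\FF_4$ is a $1$-dimensional
subspace, and we name it by any of its nonzero vectors.
A \emph{line} is a $2$-dimensional subspace, regarded as a set of five
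points.
Let $\cP$ be the set of the $21$ points of $\FF_4^3$.
Two distinct lines of $\cP$ meet in exactly one point, and the lines of
$\cP$ are the sets
\[
a^\perp=\{x\in\cP \mid \langle x,a\rangle=0\}\qquad(a\in\cP).
\]
Note that $x\in a^\perp$ if and only if $a\in x^\perp$.
We call a point \emph{even} or \emph{odd} according to the parity of
its weight.

\begin{lem}\label{lem:curve}
The set $\cP$ has $9$ even points and $12$ odd points.
The line $a^\perp$ has exactly one even point if $a$ is even, and
exactly three if $a$ is odd.
\end{lem}
\begin{proof}
The even points are the nine points of weight $2$.
Permuting the coordinates and multiplying them by nonzero scalars
preserves weights and inner products.
So we may take $a=(1,1,0)$, $(1,0,0)$ or $(1,1,1)$.
The sets of even points of $a^\perp$ are then, respectively,
\[
\{(1,1,0)\},\qquad \{(0,1,c)\mid c\ne0\},\qquad
\{(1,1,0),(1,0,1),(0,1,1)\}. \qedhere
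\]
\end{proof}

\subsection{Quaternary Hermitian LCD codes}

A code $C$ is \emph{Hermitian LCD} if no nonzero codeword is orthogonal
to all of $C$, that is, if the inner product is nondegenerate on $C$.
Thus the rows of a $k\times n$ matrix $G$ form a basis of a Hermitian
LCD code precisely when their Gram matrix $G\overline{G}^T$ is
nonsingular (see~\cite[Proposition~3.5]{GOS}).

The next lemma is the usual existence of an orthonormal basis.
For codes it is recorded in~\cite[Lemma~4.3]{I}, where it is credited
to Saito.

\begin{lem}\label{lem:basis}
Every Hermitian LCD $[n,k]$ code $C$ with $k\ge1$ has a generator
matrix $G$ with $G\overline{G}^T=I_k$.
\end{lem}
\begin{proof}
By nondegeneracy, there are $x,y\in C$ with $\langle x,y\rangle=\omega$.
Then $\langle x+y,x+y\rangle=\langle x,x\rangle+\langle y,y\rangle+1$,
so $\langle z,z\rangle=1$ for some $z\in\{x,y,x+y\}$.
The codewords orthogonal to $z$ form a Hermitian LCD $[n,k-1]$ code,
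and we conclude by induction.
\end{proof}

\section{Nonexistence of Hermitian LCD codes with large minimum weights}
\label{Sec:N}

This section contains the whole nonexistence argument.
We begin with the count that underlies the Plotkin bound.

\begin{lem}\label{lem:sum}
Let $D$ be an $[n,k]$ code with exactly $s$ coordinates that are not
identically zero.
Then the weights of the points of $D$ add up to $4^{k-1}s$.
\end{lem}
\begin{proof}
Each of these $s$ coordinates is nonzero on $4^k-4^{k-1}$ codewords,
and hence on $4^{k-1}$ points.
\end{proof}

\begin{thm}\label{thm:bound}
Suppose that a quaternary Hermitian LCD $[n,3,d]$ code exists.  Then
\[
16n-21d\ge
\begin{cases}
15 & \text{if $d$ is odd,}\\
18 & \text{if $d$ is even.}
\end{cases}
\]
\end{thm}
\begin{proof}
Take a generator matrix $G$ with $G\overline{G}^T=I_3$.
Then $\langle xG,xG\rangle=\langle x,x\rangle$, so $\wt(xG)$ and
$\wt(x)$ have the same parity by~\eqref{eq:parity}.
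For $x\in\cP$, write
\[
\wt(xG)=d+\varepsilon(x)+2f(x),
\]
where $\varepsilon(x)\in\{0,1\}$ and $f(x)$ is a nonnegative integer.
The points with $\varepsilon(x)=1$ are the $9$ even points if $d$ is
odd, and the $12$ odd points if $d$ is even.
By Lemma~\ref{lem:sum},
\[
16n-21d\ \ge\ \sum_{x\in\cP}\varepsilon(x)+2\sum_{x\in\cP}f(x).
\]
It is therefore enough to show that $f$ is nonzero at three or more
points.

Suppose that $f$ vanishes outside two points $y$ and $z$.
By Lemma~\ref{lem:curve}, the set $y^\perp\cup z^\perp$ contains at most
$6$ of the $9$ even points and at most $8$ of the $12$ odd points.
Choose an even point $a$ and an odd point $b$ outside this set.
The lines $a^\perp$ and $b^\perp$ miss $y$ and $z$, so $f$ vanishes on
both of them.
By Lemma~\ref{lem:curve} again,
\[
\Bigl(\sum_{x\in a^\perp}\wt(xG),\ \sum_{x\in b^\perp}\wt(xG)\Bigr)=
\begin{cases}
(5d+1,\ 5d+3) & \text{if $d$ is odd,}\\
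(5d+4,\ 5d+2) & \text{if $d$ is even.}
\end{cases}
\]
The two sums differ by $2$.
But each is the sum of the weights of the points of a $2$-dimensional
subcode, and so is divisible by $4$ by Lemma~\ref{lem:sum}.
This is a contradiction.
\end{proof}

\section{Construction of Hermitian LCD codes of dimension 3}
\label{Sec:C}

In this section, we write down seven codes and derive the others from
them.

\subsection{Construction method}

Consider formal sums $M=\sum_{x\in\cP}m_x\,[x]$ with integer
coefficients, and identify a subset of $\cP$ with the sum of its points.
Put
\[
\Gamma(M)=\sum_{x\in\cP}m_x\,x^T\overline{x}
\qquad\text{and}\qquad
M(\ell)=\sum_{x\in\ell}m_x\ \text{ for a line $\ell$.}
\]
The $3\times3$ matrix $\Gamma(M)$ does not depend on the vectors chosen
to represent the points.
It is additive in $M$ and depends only on the coefficients modulo $2$.

Suppose that $M$ is a multiset of size $n$, that is, the $m_x$ are
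nonnegative with sum $n$.
Let $G_M$ be a $3\times n$ matrix with $m_x$ columns equal to $x^T$ for
each $x\in\cP$.
Then
\begin{equation}\label{eq:dict}
G_M\overline{G_M}^T=\Gamma(M)
\qquad\text{and}\qquad
\wt(\overline{a}\,G_M)=n-M(a^\perp)\quad(a\in\cP).
\end{equation}
Hence, if $\Gamma(M)$ is nonsingular and $M(\ell)\le t$ for every line
$\ell$, then $G_M$ generates a Hermitian LCD $[n,3]$ code of minimum
weight at least $n-t$.

Let $T=\{e_1,e_2,e_3\}$ be the set of unit vectors, let $U$ be the set
of even points, and put $L_i=e_i^\perp$.

\begin{lem}\label{lem:gram}
We have $\Gamma(\cP)=\Gamma(U)=O$ and $\Gamma(\ell)=O$ for every line
$\ell$.
If $X$ consists of three noncollinear points, then $\Gamma(X)$ is
nonsingular.
\end{lem}
\begin{proof}
A line consists of points $y$ and $x+cy$ $(c\in\FF_4)$.
Since $\sum_c c=\sum_c\overline{c}=0$, we get
$\Gamma(\ell)=4x^T\overline{x}+4y^T\overline{y}=O$.
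The five lines through $e_1$ add up to $\cP+4[e_1]$, and
$L_1+L_2+L_3=U+2T$.
Hence $\Gamma(\cP)=\Gamma(U)=O$.
Finally, $G_X$ is a nonsingular square matrix, and so is $\Gamma(X)$.
\end{proof}

\begin{lem}\label{lem:punct}
Let $C$ be a Hermitian LCD $[n,3,d]$ code.
Suppose that $n$ is even, or that the columns of a generator matrix
represent at least $13$ distinct points.
Then deleting a suitable coordinate gives a Hermitian LCD $[n-1,3]$ code
of minimum weight at least $d-1$.
\end{lem}
\begin{proof}
The hypothesis does not depend on the generator matrix $G$, so let
$G\overline{G}^T=I_3$.
We claim that some column $g$ has even weight.
If the columns represent $13$ distinct points, this holds because only
$12$ points are odd.
If $n$ is even, it holds because the three rows have odd weight, so that
$G$ has an odd number of nonzero entries.

Deleting $g$ changes the Gram matrix to $I_3+g\overline{g}^T$.
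Since $\overline{g}^Tg=0$, this matrix has square $I_3$, and so it is
nonsingular.
Each weight decreases by at most $1$.
\end{proof}

\subsection{Lengths 6 to 26}

\begin{prop}\label{prop:exist}
For $6\le n\le26$, there is a quaternary Hermitian LCD $[n,3]$ code of
minimum weight at least $n-t(n)$, where $t(n)$ is given by
\[
\begin{array}{c|c|c|c|c|c}
n & 6,\ldots,9 & 10,\ldots,13 & 14,\ldots,18 & 19,20,21 & 22,\ldots,26\\
\hline
t(n) & 3 & 4 & 5 & 6 & 7
\end{array}
\]
\end{prop}
\begin{proof}
Put $u=(1,1,0)$, $u'=(1,\omega,0)$, $v=(1,0,1)$ and $L=(1,1,1)^\perp$.
The line $L$ is disjoint from $T$.
Hence each of the following $M_n$ is a multiset of size $n$:
\begin{align*}
M_6&=U-[u]-[u']-[v], & M_8&=U-[u]-[v]+[e_1],\\
M_9&=\cP-U-T, \\
M_{18}&=\cP-T, & M_{13}&=M_{18}-L,\\
M_{26}&=\cP+L_2+L_3-2[e_1]-T, & M_{21}&=M_{26}-L.
\end{align*}
By Lemma~\ref{lem:gram}, we have $\Gamma(M_n)=\Gamma(X)$, where $X$ is
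$\{u,u',v\}$ for $n=6$, is $\{u,v,e_1\}$ for $n=8$, and is $T$ otherwise.
None of these triples is collinear, so $\Gamma(M_n)$ is nonsingular.
We check that $M_n(\ell)\le t(n)$ for every line $\ell$.
\begin{itemize}
\item
By Lemma~\ref{lem:curve}, $U(\ell)\le3$.
This settles $M_6$, and it settles $M_8$ unless $e_1\in\ell$.
The lines through $e_1$ are $L_2$, $L_3$ and the three lines
$(0,1,c)^\perp$ with $c\ne0$.
The first two contain the removed points $v$ and $u$, respectively, and
the other three have $U(\ell)=1$.
Thus $M_8(\ell)\le3$.

\item
The set $M_9$ is the complement of $L_1\cup L_2\cup L_3$.
These three lines have no common point, so $\ell$ meets their union at
least twice.
Thus $M_9(\ell)\le3$.

\item
Clearly $M_{18}(\ell)\le5$.
Since $\ell$ meets $L$, we get $M_{13}(\ell)\le4$.

\item
We have $M_{26}=\cP+(U\cap L_2)+(U\cap L_3)-[e_1]$.
So $M_{26}(\ell)=5+3-1=7$ if $\ell$ is $L_2$ or $L_3$, and
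$M_{26}(\ell)\le5+1+1=7$ otherwise.
Since $\ell$ meets $L$, we get $M_{21}(\ell)\le6$.
\end{itemize}
This proves the assertion for these seven lengths.

An application of Lemma~\ref{lem:punct} does not increase the difference
between the length and the minimum weight, and it reduces the number of
distinct points by at most $1$.
The multisets $M_{18}$, $M_{21}$ and $M_{26}$ have at least $18$, $15$
and $20$ distinct points, respectively.
So the lemma can be applied to them four, two and four times, which
gives all the remaining lengths from $14$ to $25$.
The set $M_{13}$ has $13$ distinct points, so it gives length $12$.
The even lengths $12$ and $8$ give lengths $11$ and $7$.
For length $10$, append a zero column to $G_{M_9}$.
\end{proof}

\section{Determination of $d_4(n,3)$}\label{Sec:D}

We can now prove the theorem of Araya, Harada and Saito.

\begin{thm}[{\cite[Theorem~5.1]{AHS}}]\label{thm:main}
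For every $n\ge6$,
\[
d_4(n,3)=
\begin{cases}
\lfloor\frac{16n}{21}\rfloor
  & \text{if } n\equiv5,9,13,17,18\pmod{21},\\[2pt]
\lfloor\frac{16n}{21}\rfloor-1 & \text{otherwise.}
\end{cases}
\]
\end{thm}
\begin{proof}
Denote the right-hand side by $\delta(n)$.

Given a Hermitian LCD $[n,3,d]$ code, put $r=16n-21d$.
Since $r$ and $d$ have the same parity, Theorem~\ref{thm:bound} shows
that $r\ge15$ and $r\ne16$.
In particular, $d\le\lfloor\frac{16n}{21}\rfloor$.
If equality holds, then $r\le20$, so $r\in\{15,17,18,19,20\}$.
As $n\equiv64n\equiv4r\pmod{21}$, these values give
$n\equiv18,5,9,13,17\pmod{21}$, respectively.
Hence $d\le\delta(n)$.

Conversely, $\delta(n)=n-t(n)$ for $6\le n\le26$, since both sides take
the values
\[
3,4,5,6,\quad 6,7,8,9,\quad 9,10,11,12,13,\quad 13,14,15,\quad
15,16,17,18,19.
\]
So Proposition~\ref{prop:exist} gives $d_4(n,3)\ge\delta(n)$ for these
$21$ consecutive lengths.
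By~\eqref{eq:dict} and Lemma~\ref{lem:gram}, appending the $21$ columns
of $G_{\cP}$ to a generator matrix preserves its Gram matrix and adds
$16$ to the weight of every nonzero codeword.
Since $\delta(n+21)=\delta(n)+16$, it follows that
$d_4(n,3)\ge\delta(n)$ for all $n\ge6$.
\end{proof}

\begin{rem}
The reduction theorem for dimensions $k\ge3$ in~\cite[Theorem~3.4]{AHS}
was not used above, but it also follows quickly from
Lemma~\ref{lem:sum}.
Let $G$ generate a Hermitian LCD $[n,k,d]$ code with no zero coordinate,
and suppose that $4d-3n\ge1$.
Let a point $p$ of $\FF_4^k$ occur $m$ times among the columns of $G$.
Adding the weights of the $4^{k-1}$ points of the code outside the
subcode $\{xG\mid xp^T=0\}$ gives
$4^{k-1}n-4^{k-2}(n-m)\ge4^{k-1}d$, that is, $m\ge4d-3n$.
We can therefore remove $4d-3n$ copies of the simplex code, which is
Hermitian self-orthogonal and has constant weight $4^{k-1}$.
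What remains is a Hermitian LCD $[4r,k,3r]$ code with no zero
coordinate, where $r=4^{k-1}n-\frac{4^k-1}{3}d$.
In particular, $4r\ge k$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH}
M. Araya and M. Harada,
On the classification of quaternary optimal Hermitian LCD codes,
arXiv:2011.04139.

\bibitem{AHS}
M. Araya, M. Harada and K. Saito,
Quaternary Hermitian linear complementary dual codes,
\emph{IEEE Trans. Inform. Theory} {\bf 66} (2020), 2751--2759;
arXiv:1904.07517.

\bibitem{BC}
R. C. Bose and I. M. Chakravarti,
Hermitian varieties in a finite projective space $PG(N,q^2)$,
\emph{Canad. J. Math.} {\bf 18} (1966), 1161--1182.

\bibitem{BGV}
I. Bouyukliev, M. Grassl and Z. Varbanov,
New bounds for $n_4(k,d)$ and classification of some optimal codes over
$\mathrm{GF}(4)$,
\emph{Discrete Math.} {\bf 281} (2004), 43--66.

\bibitem{GOS}
C. G\"uneri, B. \"Ozkaya and P. Sol\'e,
Quasi-cyclic complementary dual codes,
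\emph{Finite Fields Appl.} {\bf 42} (2016), 67--80.

\bibitem{I}
K. Ishizuka,
Construction of quaternary Hermitian LCD codes,
arXiv:2207.00801.

\bibitem{KX}
M.-H. Kang and M. Xiong,
Linear programming bounds for binary and ternary LCD codes,
arXiv:2609.08662.

\bibitem{KLPR}
S. Kurz, I. Landjev, F. Pavese and A. Rousseva,
The geometry of $(t \bmod q)$-arcs,
arXiv:2211.16793.

\bibitem{LLGF}
L. Lu, R. Li, L. Guo and Q. Fu,
Maximal entanglement entanglement-assisted quantum codes constructed
from linear codes,
\emph{Quantum Inf. Process.} {\bf 14} (2015), 165--182.

\bibitem{MOSW}
F. J. MacWilliams, A. M. Odlyzko, N. J. A. Sloane and H. N. Ward,
Self-dual codes over $\mathrm{GF}(4)$,
\emph{J. Combin. Theory Ser. A} {\bf 25} (1978), 288--318.

\bibitem{Massey}
J. L. Massey,
Linear codes with complementary duals,
\emph{Discrete Math.} {\bf 106/107} (1992), 337--342.

\bibitem{SS}
G. Solomon and J. J. Stiffler,
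Algebraically punctured cyclic codes,
\emph{Inform. Control} {\bf 8} (1965), 170--179.

\bibitem{TM}
T. Tanaka and T. Maruta,
Classification of the odd sets in $\mathrm{PG}(4,4)$ and its application
to coding theory,
\emph{Appl. Algebra Engrg. Comm. Comput.} {\bf 24} (2013),
doi:10.1007/s00200-013-0201-4.

\end{thebibliography}

\end{document}
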